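\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Representations with smooth frames of translates}
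\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected semisimple Lie group with finite center. We prove that every irreducible unitary representation of $G$ has a frame in the orbit of a single analytic vector. The representation need not be square-integrable or tempered. If finitely many $K$-finite generators are allowed, the sampling sets and the frame bounds can be chosen to depend on $G$ alone, and the Gram matrix decays at any prescribed exponential rate. We also obtain a substitute for the Schur orthogonality relations that holds on the whole unitary dual.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $G$ is a connected semisimple Lie group with finite center, $\g$ is its Lie algebra, and $K$ is a maximal compact subgroup. We equip $\g$ with the inner product given by the Cartan decomposition $\g=\mathfrak{k}\oplus\mathfrak{p}$, and write $\|g\|=\|g^{-1}\|$ for the operator norm of $\Ad(g)$. For a unitary representation $(\pi,\cH)$, the space of smooth vectors is $\cH^{\infty}$. If $\pi$ is irreducible, its $K$-finite vectors are analytic and form a simple $\g$-module $\cH_K$.

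A family $(\eta_i)$ in $\cH$ is a \textbf{frame} with bounds $0<A\le B<\infty$ if
\[
A\|f\|^2\le\sum_i|\langle f,\eta_i\rangle|^2\le B\|f\|^2\qquad(f\in\cH).
\]
A set $\Lambda\subset G$ is \textbf{separated} if the sets $xV$, $x\in\Lambda$, are disjoint for some neighborhood $V$ of the identity.

\begin{definition}
The representation $\pi$ \textbf{has a smooth frame of translates} if $(\pi(x)\zeta)_{x\in\Lambda}$ is a frame of $\cH$ for some $\zeta\in\cH^\infty$ and some $\Lambda\subset G$.
\end{definition}

Earlier constructions either impose conditions on the representation or give up the regularity of the generator.

\begin{remark}\text{ }\newline
(a) F\"uhr and Oussa \cite{FO} proved that the regular representation of many groups, among them $SL(n,\mathbb{R})$, has a frame of translates. They deduced a sampling theorem for all strongly square-integrable representations of such a group, with one sampling set for all of them \cite[Theorem 2.11]{FO}. They also showed that the generator in $L^2(G)$ cannot be well localized \cite[Proposition 2.4]{FO}.\newline
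(b) Coorbit theory \cite{FG,CO} provides regular generators, but it starts from an integrable representation or from a given reproducing formula. Such formulas are known for particular representations that are not square-integrable, for instance for wavelets on the sphere \cite{AAG,AV}. Smooth frames for a class of representations induced from characters of normal subgroups are constructed in \cite{O1}.\newline
(c) The closest result is due to Oussa \cite[Theorem 1.4]{O2}. He obtains nearly Parseval frames of translates for infinite-dimensional irreducible representations of semisimple groups, by a storage argument based on the Howe--Moore theorem. As far as we know, that argument gives no differentiability of the generator.
\end{remark}

This leaves the following form of the discretization problem.

\begin{question}\label{quest}
Which irreducible unitary representations of $G$ have a smooth frame of translates?
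\end{question}

The unitary dual of $G$ is not known in general, and its members come with no common model in which to look for wavelets. Nevertheless, Question \ref{quest} has a uniform answer.

\begin{theorem}\label{main}
Every irreducible unitary representation of $G$ has a smooth frame of translates. The generator can be taken to be a finite sum of translates of $K$-finite vectors; in particular, it is analytic.
\end{theorem}

The sampling set in Theorem \ref{main} depends on $\pi$, and we do not claim that the frame is tight. With finitely many generators there is a universal sampling theorem in the sense of \cite{FO}, valid without square-integrability.

\begin{theorem}\label{universal}
Let $L>0$. There are separated sets $\Lambda_1,\dots,\Lambda_J\subset G$ and constants $0<A\le B$, depending only on $G$ and $L$, with the following property. For every irreducible unitary representation $\pi$ there are finite families $\Phi_1,\dots,\Phi_J$ in $\cH_K$ such that
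\[
\big(\pi(x)\varphi\big)_{1\le j\le J,\ x\in\Lambda_j,\ \varphi\in\Phi_j}
\]
is a frame with bounds $A,B$, and any two of its members satisfy
\[
|\langle\pi(x)\varphi,\pi(x')\varphi'\rangle|\le C_\pi\|x^{-1}x'\|^{-L}.
\]
\end{theorem}

The continuous counterpart reads as follows.

\begin{theorem}\label{schur}
There are a continuous $K$-biinvariant function $M\ge1$ on $G$, bounded by a power of $\|g\|$, and elements $w_1,\dots,w_J$ of $U(\g_{\mathbb C})$ with the following property. For every irreducible unitary representation $\pi$ and every nonzero $\eta\in\cH^\infty$ there is $C>0$ such that
\[
C^{-1}\|f\|^2\le\sum_{j=1}^J\int_G|\langle\pi(g)\pi(w_j)f,\eta\rangle|^2\,\frac{dg}{M(g)^2}\le C\|f\|^2\qquad(f\in\cH^\infty).
\]
\end{theorem}

For tempered representations, asymptotic orthogonality relations are studied in \cite{KY}. In general, the Casselman--Wallach theorem compares weighted norms of matrix coefficients with the unitary norm at the cost of a loss of derivatives; see \cite{BK,BGKKS}. In Theorem \ref{schur} there is no loss.

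The proofs combine invariant theory with a symbol calculus. Polynomial covariants with values in $U(\g_{\mathbb C})$ play the role of vanishing moments and give the upper frame bound. The calculus then shows that the frame operator has a spectral gap, and a comparison of different scales shows that there is no spectrum below the gap.

The calculus is that of Rieffel \cite{Ri} and of Nelson and Venkatesh \cite{NV}; the latter also combine it with stability in the sense of invariant theory, for a different purpose. The choice of a generic weight is borrowed from the variation of quotients \cite{DH}. The passage to one generator uses rescaling by the modular function, as in \cite{Fu}, and is related to the storage idea of \cite{O2}. Standard facts on semisimple groups and their representations are taken from \cite{Wa}.

\section{Operators and symbols}

Let $U=U(\g_{\mathbb C})$, with filtration $(U_d)$ and with the antilinear anti-involution given by $X^*=-X$ on $\g$. Symmetrization induces a Hilbert norm $|\cdot|$ on $U$. For this norm $\Ad(K)$ is unitary, $\ad Y$ is self-adjoint for $Y\in\mathfrak p$, and $|\Ad(g)v|\le\|g\|^d|v|$ on $U_d$.

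The \textbf{symbol} $\sigma(v)$ of $v\in U_d$ is the polynomial on $\g^*$ obtained by substituting $i\xi(X)$ for $X$ in the part of degree $d$. For $0<h\le1$ we put $\pi_h(v)=h^d\pi(v)$. Both notions refer to a nominal order $d$, which is added in products.

Let $(X_i)$ be an orthonormal basis of $\g$. On $\cH^\infty$ we use the $K$-invariant norms
\[
\|\eta\|_s^2=\sum_{k\le s}\sum_{i_1,\dots,i_k}\|h^k\pi(X_{i_1}\cdots X_{i_k})\eta\|^2,\qquad\|y\|_{-s}=\sup_{\|\eta\|_s\le1}|\langle y,\eta\rangle|.
\]
For operators, $T=O(h^k)$ means that $\|Ty\|_s\le C_sh^k\|y\|_{-s}$ for every $s$. This property is preserved under multiplication on either side by $\pi_h(v)$, or by $\pi(g)$ with $g$ in a compact set. Until the end of the proof of Theorem \ref{universal}, constants are independent of $h$, and they are independent of $\pi$ unless they carry the subscript $\pi$.

Fix an even function $\vartheta\in C_c^\infty(\g)$ with small support, such that $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. Write $a\in C_c^\infty(\g^*)$ as $a(\xi)=\int\widehat a(X)e^{i\xi(X)}dX$, and let
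\[
\Op(a)=\Op_h(a)=\int_\g\widehat a(X)\vartheta(hX)\pi(\exp hX)\,dX.
\]
Clearly $\|\Op(a)\|\le\|\widehat a\|_1$ and $\Op(a)^*=\Op(\overline a)$. Moreover,
\begin{equation}\label{scaling}
\Op_{h/2}(a)=\Op_h(a(\cdot/2)),\qquad\Op_h(a)\to a(0)\ \text{ strongly as }h\to0.
\end{equation}
The \textbf{nilpotent cone} $\cN\subset\g^*$ is the common zero set of the invariant polynomials without constant term.

We need only the first-order part of the calculus of \cite{Ri,NV}, and include the proof.

\begin{lemma}\label{calculus}
The following statements hold uniformly for $a,b$ in bounded subsets of $C_c^\infty(\g^*)$, for $v$ in bounded subsets of $U_d$, and for $g$ in compact sets.
\begin{enumerate}
\item[(a)] $\Op(a)=O(1)$, and both $\pi_h(v)\Op(a)$ and $\Op(a)\pi_h(v)$ equal $\Op(\sigma(v)a)+O(h)$.
\item[(b)] $\Op(a)\Op(b)=\Op(ab)+O(h)$.
\item[(c)] $\pi(g)^{-1}\Op(a)\pi(g)=\Op(a\circ g)+O(h)$, where $g$ acts coadjointly.
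\end{enumerate}
Furthermore, if $\pi$ is irreducible and $\supp a\cap\cN=\emptyset$, then $\Op(a)=O_\pi(h)$.
\end{lemma}

\begin{proof}
Call a family $(F_h)$ bounded if it is bounded in the Schwartz space of $\g$ and $h\supp F_h$ lies in a fixed small ball. Put $I(F_h)=\int F_h(X)\pi(\exp hX)dX$.

In exponential coordinates, the left and right invariant vector fields of $Y\in\g$ have the form $Y+O(|X|)$. Integration by parts therefore shows that $h\pi(Y)I(F_h)$ and $I(F_h)h\pi(Y)$ have the form $I(-\partial_YF_h+hF_h')$, with $(F_h')$ bounded. Iterating, we get $I(F_h)=O(1)$ for every bounded family, as well as (a).

Changing $\vartheta$ changes $\Op(a)$ by $O(h)$, because $\widehat a$ decreases rapidly. Hence (c) follows from a linear substitution.

For (b), we have $\Op(a)\Op(b)=I(F_h)$ with
\[
F_h(Z)=\int\widehat a(X)\vartheta(hX)\,\widehat b(Y)\vartheta(hY)\,\rho(hX,hZ)\,dX.
\]
Here $Y=h^{-1}\log(e^{-hX}e^{hZ})$, and $\rho$ is a smooth Jacobian with $\rho(0,0)=1$. The function $Y$ is smooth up to $h=0$, where it equals $Z-X$. On the support of the integrand, its derivatives are polynomially bounded and $|Z|\le C(|X|+|Y|)$. Thus $(\partial_hF_h)$ is bounded in the Schwartz space. Since $F_0=\widehat{ab}$, this proves (b).

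Finally, if $a$ is supported off $\cN$, then $a=\sum_i\sigma(z_i)a_i$ with $a_i\in C_c^\infty(\g^*)$ and central elements $z_i\in U$ of positive order. For irreducible $\pi$, the operator $\pi_h(z_i)$ is a scalar of size $O_\pi(h)$. Now apply (a).
\end{proof}

We will also use the real form of the Hilbert--Mumford theorem.

\begin{theorem}[\cite{Bi,Ke}]\label{nullcone}
Let $G$ act linearly on a finite-dimensional real vector space. If all invariant polynomials without constant term vanish at a vector $x$, then $0\in\overline{Gx}$.
\end{theorem}

\section{Bessel criteria}

In this section we construct the operators that replace vanishing moments. Let $r=\dim\g-1$ and
\[
\mathcal M=\bigoplus_{i=1}^r\operatorname{End}(\wedge^i\g).
\]
The group acts on $\mathcal M$ by left multiplication with $(\wedge^i\Ad(g))_i$, and we write $\one$ for the tuple of identity operators. If all components of $m\in\mathcal M$ are nonzero, put
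\[
|m|^\lambda=\prod_i\|m_i\|^{\lambda_i}\quad(\lambda\in\mathbb R^r),\qquad g*m=\big((gm)_i/\|(gm)_i\|\big)_i.
\]
Let $\Omega$ be the closure of $G*\one$. It is compact and invariant under the action $*$.

\begin{definition}
A \textbf{covariant} is a polynomial map $u:\mathcal M\to U$ satisfying $u(gm)=\Ad(g)u(m)$. We write $\cU_\lambda^d$ for the space of covariants with values in $U_d$ that are homogeneous of multidegree $\lambda\in\mathbb N^r$, and $\cU_\lambda=\bigcup_d\cU_\lambda^d$.
\end{definition}

Each $\cU^d_\lambda$ is finite-dimensional and closed under $*$. Symbols of covariants belong to the algebra $\cA=\bigoplus_\lambda\cA_\lambda$ of invariant complex polynomials on $\g^*\times\mathcal M$. By symmetrization, every element of $\cA_\lambda$ that is homogeneous in $\xi$ is such a symbol. By Hilbert's theorem, $\cA$ is finitely generated.

\begin{lemma}\label{algebra}
There are linearly independent vectors $\nu_1,\dots,\nu_r$ with positive integer entries such that the following statements hold for $\chi_0=\nu_1$.
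\begin{enumerate}
\item[(a)] Let $k\ge1$, let $\ell$ be sufficiently large, and let $1\le l\le r$. Then every $u\in\cU^d_{\ell\chi_0}$ is a sum of products $wu_1$, where $w\in\cU_{k\nu_l}$ and $u_1\in\cU_{\ell\chi_0-k\nu_l}$ have orders adding up to at most $d$. The same is true with products $u_1w$.
\item[(b)] The common zero set of $\bigcup_{\ell\ge1}\cA_{\ell\chi_0}$ is the common zero set of finitely many elements of $\cA_{\chi_0}$ that are homogeneous in $\xi$.
\item[(c)] Some $u\in\cU^0_{\chi_0}$ satisfies $u(\one)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finitely many generators $q_i$ of $\cA$, homogeneous in $\xi$ and of multidegrees $\lambda^{(i)}$. Choose a positive integer vector $\chi_0$ that lies in no proper subspace spanned by some of the $\lambda^{(i)}$. Call an index set $I$ good if $\chi_0$ lies in the closed cone generated by $(\lambda^{(i)})_{i\in I}$.

By Carath\'eodory's theorem and the choice of $\chi_0$, it then lies in the interior of that cone. So there are linearly independent positive rational vectors $\nu_1=\chi_0,\nu_2,\dots,\nu_r$ that lie in the cones of all good sets. Multiplying them by a common integer, we can write each $\nu_l$, for each good $I$, as a combination of $(\lambda^{(i)})_{i\in I}$ with coefficients in $\mathbb N$. Let $b$ be the largest coefficient used. We may also assume that $\chi_0$ is the multidegree of a product of powers of the invariants $\det m_i$, which gives (c).

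The generators occurring in a monomial of multidegree $\ell\chi_0$ form a good set $I$. Where this monomial is nonzero, so is the monomial of multidegree $\chi_0$ chosen for $I$. This proves (b).

For (a), take a monomial $\prod q_i^{e_i}$ of multidegree $\ell\chi_0$, and let $I=\{i:e_i\ge kb\}$. The distance from $\chi_0$ to the cone of $I$ is at most $C_k/\ell$. There are only finitely many such cones, so $I$ is good if $\ell$ is large. The monomial is then divisible by one of multidegree $k\nu_l$. This gives the required factorization of $\sigma(u)$. Lift the factors to covariants, multiply them in the desired order, subtract from $u$, and use induction on $d$.
\end{proof}

The next lemma says that the functions $|\cdot|^{\nu_l}$ cannot all be nearly constant along a long geodesic.

\begin{lemma}\label{geometry}
There are $c,C>0$ such that for all $m\in\Omega$ and $Y\in\mathfrak p$ there exist $l$ and $t\in\{0,\frac12,1\}$ with
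\[
\frac{|\exp(tY)m|^{2\nu_l}}{|\exp(Y)m|^{\nu_l}}\le C\|\exp Y\|^{-c}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $m=g*\one$. Put
\begin{gather*}
\phi_i(t)=\log\|\wedge^i\Ad(\exp(tY)g)\|,\\
\alpha_i=\phi_i(1)-\phi_i(0),\qquad\beta_i=\phi_i(0)+\phi_i(1)-2\phi_i(\tfrac12).
\end{gather*}
The smallest of the quotients in the statement is $e^{-\Delta}$, where
\[
\Delta=\max_l\max\big(|\langle\nu_l,\alpha\rangle|,\langle\nu_l,\beta\rangle\big).
\]

Write $\Ad(\exp(Y/2)g)$ as a matrix in an orthonormal eigenbasis of $\ad Y$. Order its rows $\rho_1,\rho_2,\dots$ so that, for each $i$, the row $\rho_i$ has the largest distance $\delta_i$ from the span of $\rho_1,\dots,\rho_{i-1}$. In the resulting Gram--Schmidt basis, the $i$th coordinate of every row is at most $\delta_i$ in modulus, and $\delta_1\ge\delta_2\ge\cdots$. Estimating minors, we find
\[
e^{\phi_i(1/2)}\le C\delta_1\cdots\delta_i=C|\rho_1\wedge\dots\wedge\rho_i|.
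\]
Let $\theta_i$ be the sum of the eigenvalues of $\ad Y$ that belong to $\rho_1,\dots,\rho_i$. Passing from time $\frac12$ to time $t$ multiplies the wedge product of these rows by $e^{(t-1/2)\theta_i}$. Hence
\[
\phi_i(t)\ge\phi_i(\tfrac12)+(t-\tfrac12)\theta_i-C.
\]
Taking $t=0$ and $t=1$ gives $\beta_i\ge-C$ and $|\theta_i|\le|\alpha_i|+\beta_i+C$.

The $\nu_l$ are linearly independent and positive, so $|\alpha|+|\beta|\le C(1+\Delta)$. Since $\ad Y$ has trace zero, it follows that $\log\|\exp Y\|=\|\ad Y\|\le2\max_i|\theta_i|\le C(1+\Delta)$.
\end{proof}

We arrive at the basic almost orthogonality estimate. It holds in every unitary representation, and it uses no decay of matrix coefficients.

\begin{proposition}\label{gram}
For every $L>0$ there is an integer $\ell(L)\ge1$, nondecreasing in $L$, with the following property. Let $\ell\ge\ell(L)$, $u,u'\in\cU_{\ell\chi_0}$ and $d_0\ge0$. Then there are $s$ and $C$ such that
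\[
\big|\big\langle\pi(g)\pi_h(vu(m))\eta,\ \pi_h(v'u'(g*m))\eta'\big\rangle\big|\le C\|g\|^{d_0-L}\,|v||v'|\,\|\eta\|_s\|\eta'\|_s
\]
for all $g\in G$, $m\in\Omega$, $v,v'\in U_{d_0}$ and $\eta,\eta'\in\cH^\infty$.
\end{proposition}

\begin{proof}
Take $c$ from Lemma \ref{geometry}, fix an integer $k\ge L/c$, and let $\ell$ be as large as Lemma \ref{algebra}(a) requires. By $K$-invariance we may assume that $g=g_1$, where $g_t=\exp(tY)$ and $Y\in\mathfrak p$. Choose $l$ and $t$ by Lemma \ref{geometry}, and put $\nu=k\nu_l$.

Write $u$ and $u'$ as sums of products $wu_1$ and $w'u_1'$ with $w,w'\in\cU_\nu$. The factors $u_1,u_1'$ are bounded on $\Omega$, so they can be absorbed into $\eta,\eta'$. It remains to estimate
\[
\langle\pi(g_{1-t})\pi_h(z)\pi(g_t)\eta,\eta'\rangle,\qquad z=\Ad(g_{t-1})\big(v'w'(g*m)\big)^*\cdot\Ad(g_t)\big(vw(m)\big).
\]
By covariance and homogeneity, $\Ad(g_t)w(m)=w(g_tm)$ and $\Ad(g_{t-1})w'(g*m)=w'(g_tm)/|gm|^\nu$. Therefore
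\[
|z|\le C|v||v'|\,\|g\|^{d_0}\,\frac{|g_tm|^{2\nu}}{|gm|^\nu}\le C|v||v'|\,\|g\|^{d_0-L}.
\]
Decompose $z$ into mutually orthogonal eigenvectors $z_\mu$ of $\ad Y$. Their number is bounded. We have
\[
\pi(g_{1-t})\pi_h(z_\mu)\pi(g_t)=e^{(1-t)\mu}\pi_h(z_\mu)\pi(g)=e^{-t\mu}\pi(g)\pi_h(z_\mu).
\]
Use the middle expression if $\mu\le0$ and the last one if $\mu>0$. In either case the contribution is at most $C|z|\|\eta\|_s\|\eta'\|_s$.
\end{proof}

Fix $L_0$ with $\int_G\|g\|^{-L_0}dg<\infty$. If $\Gamma^{-1}$ is separated, comparison with this integral gives
\begin{equation}\label{count}
\sup_{\gamma\in\Gamma}\sum_{\gamma'\in\Gamma}\|\gamma'\gamma^{-1}\|^{-L_0}<\infty.
\end{equation}

\begin{corollary}\label{bessel}
Let $\Gamma^{-1}$ be separated, and let $u\in\cU_{\ell\chi_0}$ with $\ell\ge\ell(L_0)$. Then, for some $s$,
\[
\sum_{\gamma\in\Gamma}\|\pi_h(u(\gamma*\one))\pi(\gamma)f\|_{-s}^2\le C\|f\|^2\qquad(f\in\cH^\infty).
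\]
\end{corollary}

\begin{proof}
Let $\|\eta_\gamma\|_s\le1$. By Proposition \ref{gram}, \eqref{count} and Schur's test, the Gram matrix of the vectors $\pi(\gamma)^{-1}\pi_h(u(\gamma*\one))^*\eta_\gamma$ has norm at most $C$. So these vectors have Bessel bound $C$. Now take the supremum over the $\eta_\gamma$.
\end{proof}

\section{Frame criteria}

From now on $\pi$ is irreducible. We fix a sampling set and a family of covariants, and then prove the lower bound.

Let $\fa\subset\mathfrak p$ be maximal abelian, with closed positive chamber $\fa^+$. Let $N$ and $\overline N$ be the corresponding unipotent groups, and put $P=Z_G(\fa)N$ and $\overline P=Z_G(\fa)\overline N$. Since $\overline PN$ is open, $K$ is covered by finitely many sets $\overline P_0N_0k_i$, with $k_i\in K$ and with compact sets $\overline P_0\subset\overline P$ and $N_0\subset N$. We may assume that $k_1=e\in N_0$.

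The conjugates of $\overline P_0$ by $\exp\fa^+$ stay bounded, and $G=K\exp(\fa^+)K$. Hence $G$ is the product of a compact set and $\bigcup_i\exp(\fa^+)N_0k_i$. Passing to a maximal uniformly discrete subset, we obtain
\[
e\in\Gamma\subset\bigcup_i\exp(\fa^+)N_0k_i
\]
such that $\Gamma^{-1}$ is separated and $G=V\Gamma$ for a compact symmetric set $V$.

Let $L\ge2L_0$. Let $\ell>\ell(L)$ be an integer for which Lemma \ref{algebra}(a) applies with $k=1$; it will be fixed in Lemma \ref{unstable}. Put
\[
\chi=\ell\chi_0,\qquad M(g)=|g\one|^\chi,\qquad W^d=\{u(\one):u\in\cU_\chi^d\}.
\]
Right multiplication on $\mathcal M$ preserves $\cU_\chi^d$, so $W^d$ is $\Ad(G)$-invariant. A covariant $u\in\cU_\chi$ is determined on $\Omega$ by $u(\one)$, because
\begin{equation}\label{covariance}
u(g*\one)=M(g)^{-1}\Ad(g)u(\one).
\end{equation}

Let $D$ bound the degrees in $\xi$ of the $\ell$th powers of the polynomials in Lemma \ref{algebra}(b). For each $d\le D$ choose a basis of $W^d$ consisting of $\fa$-weight vectors, taking the basis $\{1\}$ for $W^0$. List all these vectors as $w_1,\dots,w_J$, with nominal orders $d_j$ and weights $\mu_j$. Choose $u_j\in\cU_\chi^{d_j}$ with $u_j(\one)=w_j$, and let
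\[
p_j(\xi,m)=\sigma(u_j(m))(\xi),\qquad|p|^2=\sum_j|p_j|^2.
\]
By Lemma \ref{algebra}(b), the set
\[
\mathcal Z=\{(\xi,m)\in\cN\times\Omega:|p|^2(\xi,m)=0\}
\]
consists of the points of $\cN\times\Omega$ at which all $\cA_{k\chi_0}$, $k\ge1$, vanish. In particular, it does not depend on $\ell$.

Fix $\psi\in C_c^\infty(\g^*)$ with $0\le\psi\le1$ and $\psi=1$ on the unit ball, and put $\Psi=\Op(\psi)$. For $f\in\cH^\infty$ define
\[
D_{\gamma j}=\pi_h(u_j(\gamma*\one)),\qquad y_{\gamma j}=D_{\gamma j}\pi(\gamma)f=M(\gamma)^{-1}\pi(\gamma)\pi_h(w_j)f.
\]
By Corollary \ref{bessel},
\begin{equation}\label{ybessel}
\sum_{\gamma,j}\|y_{\gamma j}\|_{-s}^2\le C\|f\|^2.
\end{equation}
Hence there are uniformly bounded positive operators $E_h$ with
\[
Q_h(f):=\langle E_hf,f\rangle=\sum_{\gamma,j}\|\Psi y_{\gamma j}\|^2.
\]

In the next three lemmas $f$ is a smooth unit vector. By \eqref{ybessel}, operator errors $O(h)$ acting on the $y_{\gamma j}$ produce scalar errors $O(h)$ after summation. For a bounded family $a=(a_\gamma)$ of real symbols we write
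\[
\cL(a)=\sum_{\gamma,j}\langle\Op(a_\gamma)y_{\gamma j},y_{\gamma j}\rangle.
\]
A function of $(\xi,m)$ is regarded as such a family by setting $m=\gamma*\one$. By Lemma \ref{calculus}(b), $\cL(a^2)=\sum\|\Op(a_\gamma)y_{\gamma j}\|^2+O(h)$.

\begin{lemma}\label{transport}\text{ }
\begin{enumerate}
\item[(a)] Let $b\in C_c^\infty(\g^*)$ and $g\in G$ be such that $Vg\supp b$ lies in the unit ball. Let $\Omega'\subset\Omega$, and assume that $|vgm|^\chi\le\theta$ for all $v\in V$ and $m\in\Omega'$. Then
\[
\sum_{\gamma*\one\in\Omega'}\sum_j\|\Op(b)y_{\gamma j}\|^2\le C_{b,g}\,\theta^2Q_h(f)+O(h),
\]
where $C_{b,g}$ does not depend on $\ell$.
\item[(b)] For every $b\in C_c^\infty(\g^*)$, we have $\sum_{\gamma,j}\|\Op(b)y_{\gamma j}\|^2\le C_bQ_h(f)+O_\pi(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\gamma$ choose $v\in V$ with $\gamma'=vg\gamma\in\Gamma$. The fibers of the map $\gamma\mapsto\gamma'$ have cardinality bounded in terms of $g$. We have
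\[
y_{\gamma j}=|vg(\gamma*\one)|^\chi\,\pi(vg)^{-1}y_{\gamma'j}.
\]
Since $\psi\circ(vg)=1$ on $\supp b$, Lemma \ref{calculus} gives
\[
\Op(b)\pi(vg)^{-1}=\Op(b)\pi(vg)^{-1}\Psi+O(h).
\]
Thus $\|\Op(b)y_{\gamma j}\|\le\theta\big(\|\widehat b\|_1\|\Psi y_{\gamma'j}\|+Ch\|y_{\gamma'j}\|_{-s}\big)$, and (a) follows.

By Theorem \ref{nullcone}, every point of $\cN$ can be moved arbitrarily close to $0$. A partition of unity therefore splits any $b$ into a symbol supported off $\cN$ and finitely many symbols to which (a) applies with $\Omega'=\Omega$. This proves (b).
\end{proof}

For large $\ell$, a neighborhood of $\mathcal Z$ carries only a small part of $Q_h$. This yields the following estimate.

\begin{lemma}\label{unstable}
If $\ell$ is large enough, depending only on $G$ and $L$, then
\[
Q_h(f)\le C\cL(\psi^4|p|^2)+O_\pi(h).
\]
\end{lemma}

\begin{proof}
Let $(\xi,m)\in\mathcal Z$, and consider the vector $\big(\xi,\bigotimes_im_i^{\otimes\chi_{0,i}}\big)$. A bihomogeneous invariant of degree $k\ge1$ in the second variable pulls back to $\cA_{k\chi_0}$, so it vanishes at this vector. The nonconstant ones with $k=0$ vanish because $\xi\in\cN$. By Theorem \ref{nullcone}, there is $g$ making both $|g\xi|$ and $|gm|^{\chi_0}$ as small as we like.

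By compactness, we find finitely many real symbols $b_\alpha$, open sets $\Omega_\alpha\subset\Omega$ and elements $g_\alpha$, all independent of $\ell$, with the following properties. The sets $\{b_\alpha^2>1\}\times\Omega_\alpha$ cover $\mathcal Z\cap(\supp\psi\times\Omega)$, and Lemma \ref{transport}(a) applies to $(b_\alpha,g_\alpha,\Omega_\alpha)$ with $\theta=2^{-\ell}$. Put $a_0=\sum_\alpha b_\alpha(\xi)^2\,1_{\Omega_\alpha}(m)$, and fix $\ell$ so large that
\[
\cL(a_0)\le\tfrac14Q_h(f)+O(h).
\]
Let $\psi_1$ be a real symbol equal to $1$ on the supports of $\psi$ and of all $b_\alpha$. By Lemma \ref{transport}(b), there is $\varepsilon>0$ with
\[
\varepsilon\cL(\psi_1^2)\le\tfrac14Q_h(f)+O_\pi(h).
\]

Consider the compact set of all $(\xi,m)$ with $\psi(\xi)^2\ge\varepsilon/2$ that are not covered by the sets $\{b_\alpha^2>1\}\times\Omega_\alpha$. On this set, $|p|^2$ has no zero with $\xi\in\cN$. So there are a constant $C$ and a real symbol $b_\infty$, supported in $\supp\psi\setminus\cN$, such that
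\[
a:=C\psi^4|p|^2+a_0+b_\infty^2-\psi^2\ge-\varepsilon/2\quad\text{on }\g^*\times\Omega.
\]
Then $a+\varepsilon\psi_1^2$ is the square of the bounded family of symbols $\psi_1\sqrt{a+\varepsilon}$. Consequently $\cL(a)+\varepsilon\cL(\psi_1^2)\ge-O(h)$. Since $\cL(b_\infty^2)=O_\pi(h)$, we obtain
\[
Q_h(f)\le C\cL(\psi^4|p|^2)+\tfrac12Q_h(f)+O_\pi(h).\qedhere
\]
\end{proof}

\begin{lemma}\label{square}
For every $\varepsilon>0$,
\[
\cL(\psi^4|p|^2)\le\|E_hf\|^2+\varepsilon Q_h(f)+O_\varepsilon(h).
\]
\end{lemma}

\begin{proof}
We have $E_hf=\sum_\gamma f_\gamma$, where $f_\gamma=\pi(\gamma)^{-1}\sum_jD_{\gamma j}^*\Psi^2y_{\gamma j}$. Thus $\|E_hf\|^2=\sum_{\gamma,\gamma'}\langle f_\gamma,f_{\gamma'}\rangle$. We split this sum according to the size of $g=\gamma'\gamma^{-1}$.

\emph{Distant pairs.} Since $\|\Psi^2y\|_s\le C\|\Psi y\|$, Proposition \ref{gram} and \eqref{count} bound the sum over $\|g\|>R$ in modulus by $CR^{-L_0}Q_h(f)$. Fix $R$ so that this is at most $\varepsilon Q_h(f)$.

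\emph{Nearby pairs.} Let $\|g\|\le R$. We drop the index $\gamma$ from $D_{\gamma j}$ and $y_{\gamma j}$. The ratio $\mu=M(\gamma)/M(\gamma')$ is bounded, and \eqref{covariance} gives
\[
f_{\gamma'}=\mu^2\pi(\gamma)^{-1}\sum_jD_j^*\pi(g)^{-1}\Psi^2\pi(g)y_j.
\]
Comparing symbols by Lemma \ref{calculus}, we get
\[
\langle f_\gamma,f_{\gamma'}\rangle=\mu^2\Big\|\sum_j\Op\big(\psi\cdot(\psi\circ g)\cdot\overline{p_j}\big)y_j\Big\|^2+O(h)\sum_j\|y_j\|_{-s}^2.
\]
Each $\gamma$ has a bounded number of such neighbors $\gamma'$. So the nearby pairs with $\gamma'\ne\gamma$ contribute at least $-O(h)$.

\emph{The diagonal.} The operators $\Psi^2D_jD_i^*\Psi^2$ and $D_i^*\Psi^4D_j$ differ by $O(h)$. Hence
\[
\sum_\gamma\|f_\gamma\|^2=\sum_\gamma\sum_{i,j}\langle\Psi^2D_jy_i,\Psi^2D_iy_j\rangle+O(h).
\]
The commutator $[u_i,u_j]$ belongs to $\cU_{2\chi}^{d_i+d_j-1}$, and
\[
D_iy_j-D_jy_i=h\,\pi_h\big([u_i,u_j](\gamma*\one)\big)\pi(\gamma)f.
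\]
By Corollary \ref{bessel}, we may therefore replace $D_iy_j$ by $D_jy_i$ at a total cost of $O(h)$. The diagonal becomes
\[
\sum_\gamma\sum_{i,j}\|\Psi^2D_jy_i\|^2+O(h)=\cL(\psi^4|p|^2)+O(h).\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
There is $c>0$, independent of $\pi$, such that $E_h\ge c$ for all sufficiently small $h$ (depending on $\pi$).
\end{proposition}

\begin{proof}
Lemmas \ref{unstable} and \ref{square} give $E_h\le CE_h^2+C_\pi h$. With $c=1/(2C)$, the spectrum of $E_h$ is therefore contained in $[0,2C_\pi h]\cup[c,\infty)$. Let $\Pi_h$ be the spectral projection of $E_h$ for $[0,c)$. We must show that $\Pi_h=0$ for small $h$.

By \eqref{scaling} and Lemma \ref{transport}(b), $E_{h/2}\le CE_h+C_\pi h$. So every $f$ in the range of $\Pi_h$ satisfies
\begin{equation}\label{step}
\|f-\Pi_{h/2}f\|^2\le c^{-1}Q_{h/2}(f)\le C_\pi h\|f\|^2.
\end{equation}
Suppose that $f_0$ is a unit vector in the range of $\Pi_h$. Put $h_k=2^{-k}h$ and $f_k=\Pi_{h_k}f_{k-1}$. By \eqref{step}, the $f_k$ converge to a vector $f$ with $\|f-f_0\|\le C_\pi h^{1/2}$. Thus $f\neq0$ if $h$ is small.

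On the other hand, $e\in\Gamma$, and one of the $w_j$ is the element $1$ of order zero. Therefore
\[
\|\Op_{h_k}(\psi)f_k\|^2\le Q_{h_k}(f_k)\le C_\pi h_k.
\]
By \eqref{scaling}, the left side tends to $\|f\|^2$. Hence $f=0$, a contradiction.
\end{proof}

\section{Representations with smooth frames}

We first turn Proposition \ref{lower} into frames with finitely many generators, and then merge the generators.

\subsection*{Proof of Theorem \ref{universal}}
We may assume that $L\ge2L_0$. Write $\gamma\in\Gamma$ as $\exp(H_\gamma)n_\gamma k_\gamma$, with $H_\gamma\in\fa^+$, $n_\gamma\in N_0$ and $k_\gamma$ one of the $k_i$. Put
\[
c_j(\gamma)=\frac{e^{\mu_j(H_\gamma)}}{M(\exp H_\gamma)},\qquad B_{\gamma j}=c_j(\gamma)\,\Psi\,\pi_h(w_j)\pi(\gamma).
\]
By \eqref{covariance} and the compactness of $\Omega$, the function $\mu_j(H)-\log M(\exp H)$ is bounded above on $\fa$. It is positively homogeneous, hence nonpositive, and so $c_j(\gamma)\le1$.

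The elements $n_\gamma k_\gamma$ stay in a compact set, and they preserve each $W^d$. So the tuples $(c_j(\gamma)\pi_h(w_j))_j$ and $(D_{\gamma j})_j$ are linear combinations of each other with uniformly bounded coefficients. By Proposition \ref{lower}, $\sum_{\gamma,j}\|B_{\gamma j}f\|^2$ is comparable to $\|f\|^2$ for small $h$, with constants independent of $\pi$.

Terms of small norm can be discarded:
\begin{equation}\label{discard}
\sum_{\|B_{\gamma j}\|\le\varepsilon}\|B_{\gamma j}f\|^2\le C\varepsilon\|f\|^2.
\end{equation}
Indeed, for two such terms Proposition \ref{gram} gives
\[
\|B_{\gamma j}B_{\gamma'j'}^*\|\le\min\big(\varepsilon^2,C\|\gamma'\gamma^{-1}\|^{-L}\big)\le C\varepsilon\|\gamma'\gamma^{-1}\|^{-L_0},
\]
and Schur's test applies. Since $\|B_{\gamma j}\|\le Cc_j(\gamma)$, there is $\varepsilon_0>0$, independent of $\pi$, such that we may restrict the sum to
\[
\Gamma_j=\{\gamma\in\Gamma:c_j(\gamma)\ge\varepsilon_0\}.
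\]
On these sets the factors $c_j(\gamma)$ can be omitted. With $z_{\gamma j}=\pi_h(w_j)\pi(\gamma)f$, we have shown that
\[
\sum_j\sum_{\gamma\in\Gamma_j}\|\Psi z_{\gamma j}\|^2\asymp\|f\|^2,\qquad\sum_j\sum_{\gamma\in\Gamma_j}\|z_{\gamma j}\|_{-s}^2\le C\|f\|^2.
\]

Now fix a small $h$. Let $\mathsf e$ be the orthogonal projection onto a finite sum of $K$-isotypic components; it has finite rank. The operator $\Psi$ is bounded from $\cH$ to $\|\cdot\|_{s+2}$. Using the Laplacian of $K$, we see that the norm of $(1-\mathsf e)\Psi$ from $\cH$ to $\|\cdot\|_s$ tends to zero as $\mathsf e$ increases. So for large $\mathsf e$ we can replace $\Psi$ by $\Psi\mathsf e$, changing the bounds by a factor of at most $2$.

There is a finite family $\Phi$ in $\mathsf e\cH$ with $\|\Psi\mathsf ez\|^2=\sum_{\eta\in\Phi}|\langle z,\eta\rangle|^2$. The sets $\Lambda_j=\Gamma_j^{-1}$ and the families $\Phi_j=\pi_h(w_j)^*\Phi$ give the required frame. The decay of its Gram matrix follows from Proposition \ref{gram}. \qed

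\medskip
From here on, constants may depend on $\pi$.

\subsection*{Proof of Theorem \ref{schur}}
Since $G=V\Gamma$, the upper bound follows from \eqref{ybessel}. For the lower bound, the preceding proof shows that
\[
\|f\|^2\le C\sum_{\gamma,j}\sum_{\eta'\in\Phi}M(\gamma)^{-2}|\langle\pi(\gamma)\pi(w_j)f,\eta'\rangle|^2.
\]
The space $\pi(C_c^\infty(G))\eta$ is dense and stable under $\mathsf e$, so it contains the finite-dimensional space $\mathsf e\cH$. Write $\eta'=\pi(\varphi)\eta$ with $\varphi\in C_c^\infty(G)$. By the Cauchy--Schwarz inequality, the term indexed by $\gamma$ is at most a constant times the integral in the theorem, taken over $(\supp\varphi)^{-1}\gamma$. These sets have bounded overlap. \qed

\medskip
To merge the generators, we observe that each sampling set $\Lambda_j$ follows finitely many cosets of a solvable subgroup. The function $\log M(\exp H)$ is a maximum of finitely many linear forms on $\fa$, and it dominates $\mu_j$. Hence
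\[
\fc_j=\{H\in\fa^+:\mu_j(H)=\log M(\exp H)\}
\]
is a polyhedral cone. Pick $H_j$ in its relative interior. Let $\fn_j$ be the sum of the root spaces on which $\ad H_j$ is positive, and put
\[
N_j=\exp\fn_j,\qquad S_j=N_j\exp(\spn\fc_j),\qquad m^j=\lim_{t\to\infty}\exp(tH_j)*\one.
\]
The $i$th component of $m^j$ is the orthogonal projection onto the top eigenspace of $H_j$ in $\wedge^i\g$. We write $\cU_\lambda^d(m^j)$ for the space of values of $\cU_\lambda^d$ at $m^j$.

\begin{lemma}\label{subgroups}\text{ }
\begin{enumerate}
\item[(a)] $S_j$ is normal in $P$, and $x*m^j=m^j$ for all $x\in S_j$.
\item[(b)] $\cU_\lambda^d(m^j)$ is $P$-invariant and pointwise fixed by $N_j$. If $\fc_j\ne0$, then $\cU^d_{\chi_0}(m^j)\subset\fn_jU$.
\item[(c)] $\cU_\chi^d(m^j)$ is the eigenspace of $\ad H_j$ in $W^d$ for the eigenvalue $\mu_j(H_j)$. In particular, $w_j\in\cU_\chi^{d_j}(m^j)$.
\item[(d)] For $\gamma\in\Gamma_j$ we have $\gamma^{-1}=k_\gamma^{-1}x_\gamma b_\gamma$, where $x_\gamma\in S_j$ and $b_\gamma$ lies in a fixed compact subset of $P$. If $\fc_j=0$, then $\Gamma_j$ is finite.
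\end{enumerate}
\end{lemma}

\begin{proof}
A positive root that vanishes at $H_j$ vanishes on $\fc_j$. So $P$ is the product of its normal subgroup $N_j$ and a subgroup that centralizes $\fc_j$. This shows that $S_j$ is normal.

The functions $\log\|\wedge^i\Ad(\exp H)\|$ are convex, and a combination of them with positive coefficients is linear on $\fc_j$. So each of them is linear on $\fc_j$. A weight of $\wedge^i\g$ that is maximal at $H_j$ is therefore maximal on all of $\fc_j$. Thus $\exp(\spn\fc_j)$ multiplies each component of $m^j$ by a positive scalar. Since $N_j$ fixes $m^j$, we obtain (a).

The centralizer of $H_j$ commutes with $m^j$, and right multiplication preserves $\cU_\lambda^d$. This gives the first part of (b). On $\cU_{\chi_0}^d(m^j)$, the operator $\ad H_j$ is the scalar $\log|\exp(H_j)\one|^{\chi_0}$, which is positive if $H_j\ne0$. The second part now follows from the Poincar\'e--Birkhoff--Witt theorem.

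Part (c) follows by letting $t\to\infty$ in \eqref{covariance} with $g=\exp(tH_j)$.

For $\gamma\in\Gamma_j$, the element $H_\gamma$ lies in a fixed polyhedron with recession cone $\fc_j$. It therefore has bounded distance from $\fc_j$. Also, $n_\gamma^{-1}$ is the product of an element of $N_j$ and a bounded element of $N$ that centralizes $\fc_j$. This proves (d).
\end{proof}

Using a left Haar measure on $S_j$, define
\[
I_j(f,\zeta)=\int_{S_j}|\langle f,\pi(x)\zeta\rangle|^2dx,\qquad\beta_j(\zeta)=\sup_{\|f\|=1}I_j(f,\zeta)^{1/2}.
\]
For $b\in P$, let $\delta_j(b)$ be the modulus of the determinant of $\Ad(b)$ on $\fn_j$. Since $S_j$ is normal in $P$,
\begin{equation}\label{modular}
I_j(f,\pi(b)\zeta)=\delta_j(b)\,I_j(\pi(b)^{-1}f,\zeta).
\end{equation}
Applying \eqref{count} to a maximal separated subset of $S_j$ shows that $\|x\|^{-L_0}$ is integrable over $S_j$. So Proposition \ref{gram}, Lemma \ref{subgroups}(a) and Schur's test give
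\begin{equation}\label{sbessel}
\beta_j\big(\pi(vu(m^j))\eta\big)\le C|v|\,\|\eta\|_s\qquad\big(v\in U_{d_0},\ u\in\cU_{k\chi_0},\ k\ge\ell(L_0+d_0)\big),
\end{equation}
where $C$ and $s$ depend on $u$ and $d_0$.

Let $\mathcal X\subset\g_{\mathbb C}^*$ be the common zero set of the symbols of the annihilator of $\cH_K$ in $U$. This annihilator is a primitive ideal. By a theorem of Joseph \cite{Jo}, the associated variety of a primitive ideal is the closure of one nilpotent orbit. Thus $\mathcal X$ is irreducible.

Let $\mathcal J$ be the set of indices $j$ such that $\fc_j\ne0$ and $\sigma(w_j)$ does not vanish identically on $\mathcal X$. For $j\in\mathcal J$, put
\[
\mathcal W_j=\spn\big(\fn_j\cdot\cU^D_{\chi-\chi_0}(m^j)\big)\subset U_{D+1}.
\]
This space is $P$-invariant, and its two factors commute. Since $\ell>\ell(L)$, estimate \eqref{sbessel} shows that $\beta_j(\pi(v)\eta)\le C\|\eta\|_s$ for each $v\in\mathcal W_j$.

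\begin{definition}
A family $(\mathcal E_j)_{j\in\mathcal J}$ of finite subsets of $\cH$ is \textbf{sufficient} if there are a finite set $F\subset G$, an operator $R$ of finite rank and a constant $C$ such that
\[
\|f\|^2\le C\sum_{j\in\mathcal J}\sum_{g\in F}\sum_{\zeta\in\mathcal E_j}I_j(\pi(g)f,\zeta)+\|Rf\|^2\qquad(f\in\cH).
\]
\end{definition}

Sufficiency persists when the vectors in each $\mathcal E_j$ are perturbed by a small amount in the seminorm $\beta_j$.

\begin{lemma}\label{sufficient}
There is a sufficient family with $\mathcal E_j\subset\spn\pi(\mathcal W_j)\cH_K$.
\end{lemma}

\begin{proof}
Suppose that $\sigma(w_j)$ vanishes on $\mathcal X$. By the Nullstellensatz, for some power of two $k$, the element $(w_jw_j^*)^k$ acts in $\pi$ as an element of lower order. Hence $\Psi\pi_h(w_jw_j^*)^k\Psi=O(h)$. Repeated use of the Cauchy--Schwarz inequality gives $\|\Psi\pi_h(w_j)\|\to0$ as $h\to0$. By \eqref{discard}, all such indices can be omitted in the proof of Theorem \ref{universal}. The indices with $\fc_j=0$ contribute finitely many frame vectors, which we collect in $R$.

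Let $j\in\mathcal J$, and let $\mathcal B$ be a basis of $\cU_\chi^D(m^j)$. By Lemma \ref{subgroups}, the frame vectors with index $j$ have the form
\[
\pi(k_\gamma^{-1}x_\gamma)\sum_{w\in\mathcal B}\pi(w)\eta_{\gamma w},
\]
where the $\eta_{\gamma w}$ range over a compact subset of $\cH^\infty$. For each compact set, the number of $\gamma$ for which $x_\gamma$ lies in a given left translate of it is uniformly bounded.

We replace each $\eta_{\gamma w}$ by a nearby element of a fixed finite subset of $\cH_K$. By Proposition \ref{gram} and Schur's test, the differences of the frame vectors have arbitrarily small Bessel bound. So the lower frame bound survives. We are left with vectors $\pi(k_\gamma^{-1}x_\gamma)\zeta$, with $\zeta$ in a finite subset of $\spn\pi(\mathcal B)\cH_K$.

This span is stable under the Lie algebra of $S_j$. The local Sobolev inequality on $S_j$ therefore bounds $\sum_\gamma|\langle f,\pi(x_\gamma)\zeta\rangle|^2$ by a finite sum of terms $I_j(f,\zeta')$, with $\zeta'$ in the same span. Finally, Lemmas \ref{algebra}(a) and \ref{subgroups}(b) give $\mathcal B\subset\spn(\mathcal W_jU)$.
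\end{proof}

Let $\cH_0$ be the span of all translates of $K$-finite vectors. The next lemma reduces each $\mathcal E_j$ to one vector. At the same time it inserts a prescribed factor $T$.

\begin{lemma}\label{merge}
Let $T\in U$ be an $\fa$-weight vector fixed by $\overline N$, with $\pi(T)\ne0$. Then there is a sufficient family of singletons $\{\zeta_j\}$ with $\zeta_j\in\mathcal C_j:=\spn\pi(\mathcal W_jT)\cH_0$.
\end{lemma}

\begin{proof}
Since $P\overline N$ is dense in $G$, the span of $\Ad(P)T$ is $G$-invariant. Applied to $\cH_K$, it yields a nonzero submodule, which must be all of $\cH_K$. So every vector in Lemma \ref{sufficient} is a finite sum of vectors $\pi(b)\zeta$ with $b\in P$ and $\zeta\in\mathcal C_j$. By \eqref{modular}, after enlarging $F$, we obtain a sufficient family with $\mathcal E_j\subset\mathcal C_j$.

Fix $j$, and write $\mathcal E_j=\{\xi_1,\dots,\xi_n\}$. For $b\in S_j$ put $\xi^b=\delta_j(b)^{-1/2}\pi(b)\xi$. Let $\mathsf B_f$ be the Hermitian form obtained by polarizing $I_j(f,\cdot)$. By \eqref{modular} and left invariance,
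\[
\mathsf B_f(\xi^b,\xi'^b)=\mathsf B_f(\xi,\xi').
\]
Differentiating, which \eqref{sbessel} permits, we see that $\fn_j$ acts by skew-symmetric operators for $\mathsf B_f$ on $\spn\pi(\cU^D_{\chi-\chi_0}(m^j))\cH^\infty$.

Each $\xi_i$ is a sum of vectors $\pi(Z)\xi$, with $Z\in\fn_j$ and $\xi$ in this last space. For $b=\exp(-tH_j)$ we have
\[
\big|\mathsf B_f\big((\pi(Z)\xi)^b,\xi_{i'}\big)\big|=\big|\mathsf B_f\big(\xi^b,\pi(\Ad(b)Z)\xi_{i'}\big)\big|\le C|\Ad(b)Z|\,\|f\|^2,
\]
and $\Ad(b)Z\to0$ as $t\to\infty$. Hence the vector $\zeta_j=\sum_i\xi_i^{\,b^i}$, which lies in $\mathcal C_j$, satisfies
\[
I_j(f,\zeta_j)=\sum_iI_j(f,\xi_i)+o(1)\|f\|^2.
\]
It remains to take $t$ large.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
We may assume that $\cH$ is infinite-dimensional, so that $\mathcal J\neq\emptyset$.

Let $j\in\mathcal J$. The elements of $W^{d_j}$ whose symbols vanish on $\mathcal X$ form a $G$-submodule. An invariant complement meets $\cU_\chi^{d_j}(m^j)$ nontrivially, by Lemma \ref{subgroups}(c). The intersection is $P$-invariant, so it contains an $N$-fixed weight vector $\tau_j\ne0$. The symbol of $\tau_j$ does not vanish identically on $\mathcal X$.

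Choose positive integers $e_j$, successively for $j\in\mathcal J$, such that
\begin{equation}\label{depth}
e_j\ell\ge\ell\Big(L_0+D+1+D\sum_{i<j}e_i\Big).
\end{equation}
Let $\omega\in K$ represent the longest element of the Weyl group, and put
\[
T=\Ad(\omega^{-1})\prod_{j\in\mathcal J}\tau_j^{e_j},
\]
with the factors in increasing order of $j$. This is a weight vector fixed by $\overline N$. Since $\mathcal X$ is irreducible, $\sigma(T)$ does not vanish identically on $\mathcal X$, and so $\pi(T)\ne0$. Lemma \ref{merge} gives a sufficient family of vectors
\[
\zeta_i=\sum_\alpha\pi(v_{i\alpha}T)\eta_{i\alpha}\qquad(i\in\mathcal J),
\]
where the sums are finite, $v_{i\alpha}\in\mathcal W_i$ and $\eta_{i\alpha}\in\cH_0$.

We now move these vectors apart. Choose $g_i\in G$ such that $g_j^{-1}g_i$ lies in the dense open set $P\omega N$ whenever $i\ne j$. Write $g_j^{-1}g_i=b_{ji}\omega n_{ji}$. Fix $H$ in the interior of $\fa^+$, and let $a_t=\exp(tH)$. Then
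\[
(g_ja_t)^{-1}g_ia_t=b_{ji}(t)\,\omega_{ji}(t),
\]
where
\[
b_{ji}(t)=a_t^{-1}b_{ji}\,\omega a_t\omega^{-1}\in P,\qquad\omega_{ji}(t)=\omega\,a_t^{-1}n_{ji}a_t.
\]
As $t\to\infty$, we have $\delta_j(b_{ji}(t))\to0$ and $\omega_{ji}(t)\to\omega$. Set $\omega_{ii}(t)=\omega$, and define
\begin{gather*}
T_i(t)=\prod_{j\in\mathcal J}\Ad(\omega_{ji}(t)^{-1})\tau_j^{e_j},\qquad\zeta_i(t)=\sum_\alpha\pi(v_{i\alpha}T_i(t))\eta_{i\alpha},\\
\zeta=\sum_{i\in\mathcal J}\pi(g_ia_t)\zeta_i(t)\in\cH_0.
\end{gather*}

Since $T_j(t)\to T$, we have $\beta_j(\zeta_j(t)-\zeta_j)\to0$. For $i\ne j$, the vector $\pi(\omega_{ji}(t))\zeta_i(t)$ is a sum of a fixed number of terms $\pi(v\tau_j^{e_j})\eta$. In these terms, $v$ is bounded and has order at most $D+1+D\sum_{j'<j}e_{j'}$, and $\eta$ is bounded in $\cH^\infty$. By \eqref{sbessel} and \eqref{depth}, the quantity $\beta_j(\pi(\omega_{ji}(t))\zeta_i(t))$ stays bounded. By \eqref{modular}, it follows that
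\[
\beta_j\big(\pi(g_ja_t)^{-1}\zeta-\zeta_j\big)\le\beta_j(\zeta_j(t)-\zeta_j)+C\sum_{i\ne j}\delta_j(b_{ji}(t))^{1/2}\longrightarrow0.
\]
For a large fixed $t$, the vectors $\pi(g_ja_t)^{-1}\zeta$ thus form a sufficient family, and each has finite seminorm $\beta_j$.

In particular $\zeta\ne0$, so $\zeta$ is cyclic. As $R$ has finite rank, there is a finite set $F'\subset G$ with
\[
\|Rf\|^2\le\tfrac12\|f\|^2+C\sum_{g\in F'}|\langle f,\pi(g)\zeta\rangle|^2.
\]
Consequently the vectors $\pi(g^{-1}x(g_ja_t)^{-1})\zeta$, with $j\in\mathcal J$, $g\in F$ and $x\in S_j$, together with the vectors $\pi(g)\zeta$, $g\in F'$, form a continuous frame. Its members all have the same norm.

By the theorem of Freeman and Speegle \cite{FS}, every norm-bounded continuous frame of a separable Hilbert space, indexed by a $\sigma$-finite measure space, can be sampled to give a frame. The upper frame bound limits the number of repetitions among the samples, so repetitions can be removed. We obtain $\Lambda\subset G$ such that $(\pi(x)\zeta)_{x\in\Lambda}$ is a frame. \qed

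\end{document}
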